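\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sch}{\mathcal{S}(\mathbb{R}^d)}
\newcommand{\Temp}{\mathcal{S}'(\mathbb{R}^d)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{\bf A short proof of the occupation time fluctuation theorem for
age-dependent critical binary branching systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
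\maketitle

\begin{abstract}
Consider a critical binary branching system of symmetric $\alpha$-stable
particles in $\Rd$, started from a homogeneous Poisson field, whose lifetimes
have a Pareto-type tail of index $\gamma\in(0,1)$. L\'opez-Mimbela,
Murillo-Salas and Ram\'{\i}rez-Gonz\'alez showed that for
$\alpha\gamma<d<\alpha(1+\gamma)$ the occupation time fluctuations converge, as
processes of tempered distributions, to a Gaussian process whose temporal part
is a weighted sub-fractional Brownian motion. We give a short proof of this
theorem. A telescoping sum yields the first three moments of the occupation time
of one family. A single bound on the renewal measure then gives tightness,
convergence of the covariances and Lyapunov's condition. The argument treats all
the above dimensions at once, includes lifetimes with finite mean, and does not
require the lifetime to have a density.
\end{abstract}

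\section{Introduction}

This paper concerns the occupation time of the following population in $\Rd$. At
time $0$, newborn particles are placed at the points of a Poisson field whose
intensity is the Lebesgue measure $\Lambda$. Each particle follows a symmetric
$\alpha$-stable process, $0<\alpha\le2$, whose increments over time $t$ have
characteristic function $e^{-t|y|^\alpha}$. It lives for a time with
distribution function $F$, where $F(0)=0$, and then leaves zero or two children
at its final position, with probability $1/2$ each. The initial field and all
displacements, lifetimes and offspring numbers are independent. We are interested
in lifetimes with finite mean $\mu$, and above all in lifetimes such that
\begin{equation}\label{tail}
1-F(t)\sim\frac{t^{-\gamma}}{\Gamma(1-\gamma)}\quad\text{as }t\to\infty,
\qquad 0<\gamma<1.
\end{equation}

Write $Z(t)$ for the point measure of the particles alive at time $t$, and
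$\la\varphi,\nu\ra=\int\varphi\,d\nu$. Given a norming $H_T$, the rescaled
occupation time fluctuation process $\J_T$ is defined by
\begin{equation}\label{rescaled}
\la\varphi,\J_T(t)\ra=\frac1{H_T}\int_0^{Tt}
\big(\la\varphi,Z(s)\ra-\la\varphi,\Lambda\ra\big)\,ds,\qquad t\ge0.
\end{equation}
Here $\varphi$ ranges over the Schwartz space $\Sch$, and $\J_T$ takes values in
its strong dual $\Temp$.

For exponential lifetimes and $\alpha<d<2\alpha$, Bojdecki, Gorostiza and
Talarczyk \cite{BGT1} proved that $\J_T$ converges to a multiple of
$\zeta\Lambda$. The process $\zeta$ is the sub-fractional Brownian motion of
\cite{BGT}, which has covariance
\begin{equation}\label{subfbm}
\mathcal C(s,t)=s^h+t^h-\tfrac12\big[(s+t)^h+|s-t|^h\big],\qquad h=3-d/\alpha.
\end{equation}
A lattice counterpart is due to Birkner and Z\"ahle \cite{BZ}. With other
lifetimes $Z$ is no longer Markovian. This case was treated by L\'opez-Mimbela,
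Murillo-Salas and Ram\'{\i}rez-Gonz\'alez \cite{LMR}, who found a new limit under
\eqref{tail} and named it \emph{weighted sub-fractional Brownian motion}. Their
proof uses the space-time random field method of \cite{BGR}. It derives a
nonlinear equation for the Laplace functional, transforms it by the Feynman--Kac
formula, and splits the exponent into four terms that are estimated separately.
Several of the estimates depend on the sign of $d-\alpha$. The space-time method
is also the basis of the recent work \cite{KLS} on systems with immigration.

Our purpose is to prove the fluctuation theorems of \cite{LMR} by a direct
argument. The occupation time is a Poisson sum of the contributions of the
initial families. It is therefore asymptotically Gaussian once its variance
converges and the third moments of these contributions are small. Two
observations make both conditions easy to check.
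\begin{enumerate}[(a)]
\item We pass from a family to a single immortal particle by suppressing one
branching at a time. The resulting telescoping sum gives the three moments we
need (Proposition \ref{moments}). The ages of the particles play no role in it.
\item The renewal measure of an interval is controlled by the length of the
interval alone. This yields one integral bound (Lemma \ref{renewal}), from which
tightness, dominated convergence of the covariances and the third moment estimate
all follow.
\end{enumerate}
No nonlinear equation, Fourier estimate or space-time random field is used. The
case $d=\alpha$ appears separately only in an elementary integral at the very
end, and signed test functions need no additional argument.

The idea of using Lyapunov's condition for occupation times is not ours. The
closest earlier work is that of Bojdecki, Gorostiza and Talarczyk \cite{BGTq},
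who apply it to Markovian systems on $\R$ and obtain the moment estimates from
the Feynman--Kac equation. Proposition \ref{moments} is the counterpart for
moments of the Laplace functional identity in \cite[Proposition 3.1]{LMR}, and
its proof is in the spirit of Lindeberg's replacement method. The covariance
formula \eqref{R} is due to L\'opez-Mimbela and Murillo-Salas \cite{LM}. We derive
these formulas from scratch. The only results we quote are Campbell's theorem,
the growth rate of the renewal function, and the criteria of Kolmogorov and
Mitoma.

Section \ref{results} contains the statements. The moment formulas are obtained
in Section \ref{secmoments}, and the theorems are proved in Section \ref{proofs}.

\section{Main results}\label{results}

Let $p_t$ be the transition density of the stable motion, so that
$p_1(0)=(2\pi)^{-d}\int_{\Rd}e^{-|y|^\alpha}dy$. Throughout we put
\[
\beta=d/\alpha,
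\]
and $\Rightarrow$ stands for convergence in law as $T\to\infty$. The first two
statements are Theorems 2.1 and 2.2 of \cite{LMR}, without the hypothesis made
there that $F$ is absolutely continuous.

\begin{theorem}\label{heavy}
Suppose that \eqref{tail} holds and $\alpha\gamma<d<\alpha(1+\gamma)$, and take
$H_T=T^{(2+\gamma-\beta)/2}$. For every $\Upsilon>0$ we have
$\J_T\Rightarrow\J$ in $C([0,\Upsilon],\Temp)$, where $\J$ is centered Gaussian
and, for $\varphi,\psi\in\Sch$,
\[
\Cov\big(\la\varphi,\J(s)\ra,\la\psi,\J(t)\ra\big)
=\frac{\gamma\,p_1(0)\la\varphi,\Lambda\ra\la\psi,\Lambda\ra}{\Gamma(1+\gamma)}
\times
\begin{cases}Q(s,t)/(2-\beta),& d\ne\alpha,\\ K(s,t),& d=\alpha,\end{cases}
\]
with
\begin{align*}
Q(s,t)&=\frac1{\beta-1}\int_0^{s\wedge t}r^{\gamma-1}
\big[(s-r)^{2-\beta}+(t-r)^{2-\beta}-(s+t-2r)^{2-\beta}\big]\,dr,\\
K(s,t)&=\int_0^{s\wedge t}r^{\gamma-1}
\big[(s+t-2r)\ln(s+t-2r)-(s-r)\ln(s-r)-(t-r)\ln(t-r)\big]\,dr.
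\end{align*}
\end{theorem}

\begin{theorem}\label{finite}
Suppose that $F$ has finite mean $\mu$ and $\alpha<d<2\alpha$, and take
$H_T=T^{h/2}$ with $h=3-\beta$. For every $\Upsilon>0$ we have
$\J_T\Rightarrow\J$ in $C([0,\Upsilon],\Temp)$, where $\J$ is centered Gaussian
and, with $\mathcal C$ as in \eqref{subfbm},
\[
\Cov\big(\la\varphi,\J(s)\ra,\la\psi,\J(t)\ra\big)
=\frac{\la\varphi,\Lambda\ra\la\psi,\Lambda\ra\,\Gamma(2-h)}
{2^{d-1}\pi^{d/2}\mu\alpha\,\Gamma(d/2)\,h(h-1)}\,\mathcal C(s,t).
\]
\end{theorem}

The lifetime matters only through the growth of its renewal function
$U=\sum_{n\ge1}F^{*n}$. Both theorems are special cases of the next one.

\begin{theorem}\label{general}
Suppose that $U(t)\sim\kappa t^\gamma$ as $t\to\infty$, for some $\kappa>0$ and
$\gamma\in(0,1]$, and that $\gamma<\beta<1+\gamma$. Take
$H_T=T^{(2+\gamma-\beta)/2}$. For every $\Upsilon>0$ we have
$\J_T\Rightarrow\J$ in $C([0,\Upsilon],\Temp)$, where $\J$ is centered Gaussian
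with
\begin{equation}\label{limitcov}
\Cov\big(\la\varphi,\J(s)\ra,\la\psi,\J(t)\ra\big)
=\kappa\gamma\,p_1(0)\la\varphi,\Lambda\ra\la\psi,\Lambda\ra\,G(s,t),
\end{equation}
\[
G(s,t)=\int_0^s\!\int_0^t\!\int_0^{u\wedge v}
(u+v-2r)^{-\beta}r^{\gamma-1}\,dr\,dv\,du.
\]
\end{theorem}

\section{Moments of the occupation time}\label{secmoments}

This section assumes nothing about the lifetime except $F(0)=0$. Let $\xi$ be the
stable motion, started at $x$ under $\E_x$. Its semigroup $(\T_t)$ preserves
$\Lambda$ and is symmetric for the pairing
$(\varphi,\psi)=\int\varphi\psi\,dx$. Let $0=W_0<W_1<\cdots$ be a renewal
sequence with step distribution $F$, independent of $\xi$. Thus
$dU(r)=\sum_{n\ge1}\Prob(W_n\in dr)$.

Fix a measurable function $f(x,s)=f_s(x)$ on $\Rd\times[0,\infty)$ such that
\begin{equation}\label{adm}
|f(x,s)|\le\varphi(x)\one_{[0,\tau)}(s)
\quad\text{for some $\tau>0$ and some bounded integrable $\varphi$.}
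\end{equation}
The \emph{family founded at} $(x,r)$ consists of a particle born at position $x$
at time $r$ and all its descendants. Let $Y$ be the sum, over the members of the
family, of the integral of $f$ along the space-time path of that member. We write
$\Prob_{x,r}$ for the law of $Y$ and set
\[
m_k(x,r)=\E_{x,r}Y^k,\qquad L_r=\int_0^rf(\xi_s,s)\,ds,\qquad L=L_\tau .
\]
Note that $Y=0$ if $r\ge\tau$.

Each absolute moment of $Y$ is bounded uniformly in $(x,r)$. Indeed,
$|Y|\le\tau\|f\|_\infty N$, where $N$ counts the members born before $\tau$.
Generation $n$ has $2^n$ potential members, and each is born before $\tau$ with
probability at most $\Prob(W_n\le\tau)\le e^{\lambda\tau}(\E e^{-\lambda W_1})^n$,
for any $\lambda>0$. Minkowski's inequality gives
$\|N\|_k\le e^{\lambda\tau/k}\sum_n2^n(\E e^{-\lambda W_1})^{n/k}$. Since
$F(0)=0$, this is finite for large $\lambda$.

\begin{proposition}\label{moments}
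For $x\in\Rd$ and $r\ge0$,
\begin{align}
m_1(x,r)&=\int_r^\infty\T_{s-r}f_s(x)\,ds,\label{m1}\\
m_2(x,0)&=\E_xL^2+\int_0^\tau\E_x\big[m_1(\xi_r,r)^2\big]\,dU(r),\label{m2}\\
m_3(x,0)&=\E_xL^3+3\int_0^\tau\E_x\big[L_r\,m_1(\xi_r,r)^2
+m_1(\xi_r,r)\,m_2(\xi_r,r)\big]\,dU(r).\label{m3}
\end{align}
\end{proposition}

\begin{proof}
Put $A_n=L_{W_n}$. Given $\xi$ and $(W_j)$, let $Y_n$ and $Y_n'$ be independent
with law $\Prob_{\xi_{W_n},W_n}$. Fix $k\in\{1,2,3\}$ and define
\[
a_n=\E_x(A_n+Y_n)^k.
\]
This is the $k$th moment for a family whose founder survives its first $n$ deaths
without branching. Clearly $a_0=m_k(x,0)$. Moreover $a_n\to\E_xL^k$, because
$A_n+Y_n=L$ on $\{W_n\ge\tau\}$, the conditional moments of $Y_n$ are bounded,
and $\Prob(W_n<\tau)\to0$.

By the Markov property of $\xi$, its path over $[W_{n-1},W_n]$ may be taken as
the life of the founder of the family that produces $Y_{n-1}$. That founder has
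no children or two children, so
\[
a_{n-1}=\tfrac12\E_xA_n^k+\tfrac12\E_x(A_n+Y_n+Y_n')^k .
\]
Since $Y_n$ and $Y_n'$ have the same conditional law, it follows that
\[
a_{n-1}-a_n=\tfrac12\E_x\big[(A_n+Y_n+Y_n')^k-(A_n+Y_n)^k-(A_n+Y_n')^k+A_n^k\big].
\]
For $k=1,2,3$ the bracket equals, respectively,
\[
0,\qquad 2Y_nY_n',\qquad 6A_nY_nY_n'+3Y_n^2Y_n'+3Y_n(Y_n')^2 .
\]
Condition on $\xi$ and $(W_j)$, and sum over $n\ge1$. This gives \eqref{m2},
\eqref{m3} and the case $r=0$ of \eqref{m1}. A time shift gives \eqref{m1} for
all $r$.
\end{proof}

We now turn to the whole population. The variable
$X(f)=\int_0^\infty\la f_s,Z(s)\ra\,ds$ is a sum, over the points $x$ of the
initial Poisson field, of independent marks with laws $\Prob_{x,0}$. By
\eqref{m1}, $\int\E_{x,0}|Y|\,dx\le\iint|f|<\infty$. Campbell's theorem for
marked Poisson processes \cite[Sections 3.2 and 5.2]{Kingman} therefore shows
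that the sum converges absolutely, that $\E X(f)=\iint f$ and
$\Var X(f)=\int m_2(x,0)\,dx$, and that
\begin{equation}\label{campbell}
\E e^{i\theta(X(f)-\E X(f))}
=\exp\int_{\Rd}\E_{x,0}\big[e^{i\theta Y}-1-i\theta Y\big]\,dx,\qquad\theta\in\R.
\end{equation}
In particular $\J_T$ is centered. Integrate \eqref{m2} over $x$. Invariance of
$\Lambda$, symmetry of $\T_t$ and \eqref{m1} give
\[
\int\E_xL^2\,dx=\iint(f_u,\T_{|u-v|}f_v)\,dv\,du,\qquad
\int m_1(x,r)^2dx=\int_r^\infty\!\!\int_r^\infty(f_u,\T_{u+v-2r}f_v)\,dv\,du.
\]
By polarization, for $\varphi,\psi\in\Sch$,
\begin{equation}\label{cov}
\Cov\big(\la\varphi,\J_T(s)\ra,\la\psi,\J_T(t)\ra\big)
=\frac{T^2}{H_T^2}\int_0^s\!\int_0^tR(Tu,Tv)\,dv\,du,
\end{equation}
where
\begin{equation}\label{R}
R(u,v)=c(|u-v|)+\int_{[0,u\wedge v]}c(u+v-2r)\,dU(r),\qquad
c(t)=(\varphi,\T_t\psi).
\end{equation}

\section{Proofs of main results}\label{proofs}

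We work under the hypotheses of Theorem \ref{general}, so that
$T^2/H_T^2=T^{\beta-\gamma}$. Constants $C$ may depend on $F$, $\alpha$, $d$,
$\Upsilon$ and the test functions, but on nothing else.

We have $p_t(x)=t^{-\beta}p_1(t^{-1/\alpha}x)$, and $p_1$ is bounded and
continuous. Hence, for bounded integrable $\varphi$ and $\psi$,
\begin{equation}\label{heat}
\|\T_t\varphi\|_\infty\le C(1+t)^{-\beta},\qquad
\lim_{t\to\infty}t^\beta(\varphi,\T_t\psi)
=p_1(0)\la\varphi,\Lambda\ra\la\psi,\Lambda\ra .
\end{equation}

\subsection{Tightness}

\begin{lemma}\label{renewal}
For all $a\ge1$ and $u\ge0$,
\[
\int_0^\infty(a+|r-u|)^{-\beta}\,dU(r)\le Ca^{\gamma-\beta}.
\]
\end{lemma}

\begin{proof}
Restarting the renewal sequence at its first point in $[u-y,u+y]$, we see that
this interval has $U$-measure at most $1+U(2y)$. For $y\ge1$ this is at most
$Cy^\gamma$. Also
\[
(a+|r-u|)^{-\beta}\le\beta\int_a^\infty y^{-\beta-1}\one_{\{|r-u|\le y\}}\,dy .
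\]
The integral in the statement is thus at most
$C\int_a^\infty y^{\gamma-\beta-1}dy$, and $\beta>\gamma$.
\end{proof}

For $r\le u\le v$ we have $u+v-2r\ge(v-u)+|r-u|$. So \eqref{R}, \eqref{heat} and
Lemma \ref{renewal} with $a=1+|u-v|$ give $|R(u,v)|\le C(1+|u-v|)^{\gamma-\beta}$.
Consequently
\begin{equation}\label{dom}
T^{\beta-\gamma}|R(Tu,Tv)|\le C|u-v|^{\gamma-\beta},\qquad T>0,\quad u\ne v.
\end{equation}
The right-hand side is locally integrable, because $\beta<1+\gamma$.

\begin{proposition}\label{tight}
Almost surely $\J_T\in C([0,\Upsilon],\Temp)$. For each $\varphi\in\Sch$, the
processes $\la\varphi,\J_T(\cdot)\ra$, $T\ge1$, are tight in $C([0,\Upsilon],\R)$.
\end{proposition}

\begin{proof}
Let $w(x)=(1+|x|)^{-d-1}$. The variable $\int_0^{T\Upsilon}\la w,Z(s)\ra\,ds$ has
finite mean, and $|\la\varphi,Z(s)\ra|\le\|\varphi/w\|_\infty\la w,Z(s)\ra$. Since
$\varphi\mapsto\|\varphi/w\|_\infty$ is a continuous norm on $\Sch$, the first
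claim follows. By \eqref{cov} and \eqref{dom}, for $s\le t$,
\[
\E\la\varphi,\J_T(t)-\J_T(s)\ra^2
\le C\int_s^t\!\int_s^t|u-v|^{\gamma-\beta}\,dv\,du\le C(t-s)^{2+\gamma-\beta}.
\]
The exponent exceeds $1$ and $\J_T(0)=0$, so Kolmogorov's tightness criterion
\cite[Theorem 12.3]{Billingsley} applies.
\end{proof}

\subsection{Convergence to a Gaussian process}

\begin{lemma}\label{covconv}
As $T\to\infty$, the covariance \eqref{cov} tends to the right-hand side of
\eqref{limitcov}.
\end{lemma}

\begin{proof}
Fix $0<u<v$. By \eqref{R},
\[
T^{\beta-\gamma}R(Tu,Tv)=T^{\beta-\gamma}c\big(T(v-u)\big)
+\int_{[0,u]}T^\beta c\big(T(u+v-2r)\big)\,d\Big[\frac{U(Tr)}{T^\gamma}\Big].
\]
The first term is $O(T^{-\gamma})$. In the second, $u+v-2r\ge v-u>0$. By
\eqref{heat}, the integrand converges uniformly on $[0,u]$ to the continuous
function $p_1(0)\la\varphi,\Lambda\ra\la\psi,\Lambda\ra(u+v-2r)^{-\beta}$. The
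integrators converge at every point of $[0,u]$ to $\kappa r^\gamma$, so the
corresponding measures converge weakly. Therefore
\[
T^{\beta-\gamma}R(Tu,Tv)\longrightarrow
\kappa\gamma\,p_1(0)\la\varphi,\Lambda\ra\la\psi,\Lambda\ra
\int_0^u(u+v-2r)^{-\beta}r^{\gamma-1}\,dr.
\]
Since $R(u,v)=R(v,u)$, the lemma follows from \eqref{dom} and dominated
convergence.
\end{proof}

\begin{lemma}\label{third}
Let $\varphi\ge0$ be bounded and integrable, let $\tau\ge1$, and take
$f_s=\varphi\one_{[0,\tau)}(s)$. Then
\[
\int_{\Rd}m_3(x,0)\,dx\le C\tau B^2,\qquad\text{where } B=\tau^{1+\gamma-\beta}.
\]
\end{lemma}

\begin{proof}
Put $g=\int_0^\tau\T_s\varphi\,ds$, and let $V$ be the symmetric operator
$\int_0^\tau\T_r\,dU(r)$. By \eqref{heat} and Lemma \ref{renewal}, applied with
$a=1+s$ and $u=0$,
\begin{equation}\label{sup}
\|g\|_\infty+\|Vg\|_\infty\le C\int_0^\tau(1+s)^{\gamma-\beta}ds\le CB.
\end{equation}
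By \eqref{heat} again, and because $\beta<2$,
\begin{equation}\label{int}
\int g\,dx\le C\tau,\qquad
U(\tau)\int g^2dx\le C\tau^\gamma\int_0^\tau\!\int_0^\tau(s+t)^{-\beta}\,dt\,ds
\le C\tau B.
\end{equation}

Ordering the $k$ time variables in $L^k$ and applying the Markov property gives
Kac's bound $\E_xL^k\le k!\,\|g\|_\infty^{k-1}g(x)$. The moments $m_k(x,r)$ are
nonincreasing in $r$, since a family founded later has less time before $\tau$.
Hence \eqref{m1} and \eqref{m2} give
\[
m_1(\cdot,r)\le g,\qquad m_2(\cdot,r)\le2\|g\|_\infty\,g+V(g^2).
\]
For $r\le\tau$, invariance of $\Lambda$ and symmetry of $\T_t$ and $V$ now yield
\begin{align*}
\int\E_x\big[L_r\,m_1(\xi_r,r)^2\big]dx
&\le\int_0^r(\T_{r-s}\varphi,g^2)\,ds\le(g,g^2)\le\|g\|_\infty\int g^2dx,\\
\int\E_x\big[m_1(\xi_r,r)\,m_2(\xi_r,r)\big]dx
&\le2\|g\|_\infty\int g^2dx+(Vg,g^2)
\le\big(2\|g\|_\infty+\|Vg\|_\infty\big)\int g^2dx.
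\end{align*}
Inserting these bounds in \eqref{m3}, we obtain
\[
\int m_3(x,0)\,dx\le6\|g\|_\infty^2\int g\,dx
+3\big(3\|g\|_\infty+\|Vg\|_\infty\big)\,U(\tau)\int g^2dx.
\]
By \eqref{sup} and \eqref{int}, both terms are at most $C\tau B^2$.
\end{proof}

\begin{proposition}\label{fdd}
For $\varphi_1,\dots,\varphi_n\in\Sch$ and $t_1,\dots,t_n\in[0,\Upsilon]$, the
vector $(\la\varphi_j,\J_T(t_j)\ra)_{j\le n}$ converges in law to a centered
Gaussian vector with covariances given by \eqref{limitcov}.
\end{proposition}

\begin{proof}
Scalars can be absorbed into the $\varphi_j$, so it is enough to find the limit
of $\E e^{i\Xi_T}$, where $\Xi_T=\sum_j\la\varphi_j,\J_T(t_j)\ra$. We have
$\Xi_T=(X(f)-\E X(f))/H_T$ with $f_s=\sum_j\varphi_j\one_{[0,Tt_j)}(s)$. This $f$
satisfies \eqref{adm} with $\varphi=\sum_j|\varphi_j|$ and $\tau=T\Upsilon$, so
$|Y|$ is dominated by the variable considered in Lemma \ref{third}. From
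\eqref{campbell} and the inequality $|e^{iy}-1-iy+y^2/2|\le|y|^3/6$ we get
\[
\E e^{i\Xi_T}=\exp\big\{-\tfrac12\Var\Xi_T+\rho_T\big\},
\]
where, for $T\Upsilon\ge1$,
\[
|\rho_T|\le\frac1{6H_T^3}\int\E_{x,0}|Y|^3dx
\le C\,\frac{T^{3+2(\gamma-\beta)}}{T^{3+3(\gamma-\beta)/2}}
=CT^{(\gamma-\beta)/2}\longrightarrow0.
\]
Lemma \ref{covconv} identifies the limit of $\Var\Xi_T$, and L\'evy's continuity
theorem completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{heavy}, \ref{finite} and \ref{general}}

\begin{proof}[Proof of Theorem \ref{general}]
Mitoma's criterion \cite[Theorems 3.1 and 5.3]{Mitoma} reads as follows. Let
$X_n$ be processes with paths in $C([0,\Upsilon],\Temp)$. Suppose that
$\la\varphi,X_n(\cdot)\ra$ is tight in $C([0,\Upsilon],\R)$ for each
$\varphi\in\Sch$, and that every finite vector $(\la\varphi_j,X_n(t_j)\ra)_j$
converges in law. Then $X_n$ converges in law in $C([0,\Upsilon],\Temp)$ to a
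process having these limits as its finite-dimensional distributions. Propositions
\ref{tight} and \ref{fdd} verify the hypotheses along every sequence
$T_n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heavy}]
Condition \eqref{tail} implies $U(t)\sim t^\gamma/\Gamma(1+\gamma)$; see
\cite[Section XIV.3]{Feller}. So Theorem \ref{general} applies with
$\kappa=1/\Gamma(1+\gamma)$. By Tonelli's theorem,
$G(s,t)=\int_0^{s\wedge t}r^{\gamma-1}D(s-r,t-r)\,dr$, where
\[
D(a,b)=\int_0^a\!\int_0^b(u+v)^{-\beta}\,dv\,du=
\begin{cases}
\dfrac{a^{2-\beta}+b^{2-\beta}-(a+b)^{2-\beta}}{(\beta-1)(2-\beta)},&\beta\ne1,\\[2ex]
(a+b)\ln(a+b)-a\ln a-b\ln b,&\beta=1.
\end{cases}
\]
Thus $G=Q/(2-\beta)$ if $d\ne\alpha$, and $G=K$ if $d=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
The elementary renewal theorem gives $U(t)\sim t/\mu$, so Theorem \ref{general}
applies with $\gamma=1$ and $\kappa=1/\mu$. Here $\beta=3-h\in(1,2)$. Integrating
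the above formula for $D$, and computing $p_1(0)$ in polar coordinates, we find
\[
G(s,t)=\frac{\mathcal C(s,t)}{h(h-1)(2-h)},\qquad
p_1(0)=\frac{\Gamma(\beta)}{2^{d-1}\pi^{d/2}\alpha\,\Gamma(d/2)}.
\]
Since $\Gamma(\beta)=(2-h)\Gamma(2-h)$, formula \eqref{limitcov} is the stated
covariance.
\end{proof}

\end{document}
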